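\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ei}[1]{\mathrm e^{\mathrm i #1}}
\newcommand{\ga}{\gamma}
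\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{On analytic ideals, equidecomposition, and the classification of compact sets in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that equidecomposability of compact subsets of $\RR^3$ of positive measure is a complete analytic equivalence relation, even among sets which have the same measure and cover each other. The same holds if null sets are ignored, if the pieces are required to be measurable, or both. In each case there is a compact set of positive measure whose equivalence class is not Borel. Cie\'sla and Grabowski asked whether the compact sets equidecomposable with a given one can be described. Our results show that no Borel description exists.
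\end{abstract}

\tableofcontents

\section{Introduction}

Two subsets of $\RR^d$ are \emph{equidecomposable} if the first can be cut into finitely many pieces which, after being moved by isometries, form a partition of the second. Two measurable sets are \emph{Lebesgue equidecomposable} if this can be done with Lebesgue measurable pieces. They are \emph{essentially equidecomposable} (resp.\ \emph{essentially Lebesgue equidecomposable}) if they become equidecomposable (resp.\ Lebesgue equidecomposable) after a change on null sets. We call these \emph{the four equidecomposability relations}.

For sets with non-empty interior or with small boundary these relations are well understood, thanks to the theorem of Banach and Tarski~\cite{BT}, the circle squaring of Laczkovich~\cite{Lac90}, and their measurable and Borel refinements~\cite{GMP17,GMP,MU}. Recent advances include circle squaring with $G_\delta$ pieces~\cite{UVW} and the solution of the Borel Ruziewicz problem~\cite{Slu}. The book~\cite{TW} is the standard reference. Much less is known about general compact sets, and Cie\'sla and Grabowski raised the following problem.

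\begin{question}[{\cite[Question 1.1]{CG}}]\label{q}
Fix a compact set $A\subset\RR^3$ of positive measure. Is there a description of the compact sets which are equidecomposable with $A$?
\end{question}

The version with measurable pieces is also singled out by Bowen, Kun and Sabok~\cite[Section 1.1]{BKS}.

There are two positive answers in special cases. If $A$ has non-empty interior then, by the theorems of Banach--Tarski and Baire, a compact set is equidecomposable with $A$ exactly when it has non-empty interior. For the second answer, say that two sets \emph{cover each other} if each lies in a finite union of isometric copies of the other. Write $\mu$ for Lebesgue measure. A bounded set $A$ of positive measure is a \emph{domain of expansion} if there are $\eps>0$ and a finite set $S$ of isometries with $\mu(SU\cap A)\ge(1+\eps)\mu(U)$ for all measurable $U\subset A$ of measure at most $\mu(A)/2$.

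\begin{theorem}[Grabowski, M\'ath\'e and Pikhurko~\cite{GMP}]\label{thm-gmp}
A measurable set $B$ is essentially Lebesgue equidecomposable with a domain of expansion $A\subset\RR^3$ exactly when the two sets have equal measure and cover each other up to null sets.
\end{theorem}

Cie\'sla and Grabowski~\cite{CG} showed that these two conditions do not suffice for general compact sets. Their example leaves open the possibility that a longer list of conditions would do.

We show that no such list exists. Let $\cK(X)$ be the space of non-empty compact subsets of a metric space $X$, with the Hausdorff metric. The conditions in the two positive answers above define Borel subsets of $\cK(\RR^3)$. So does any condition built from countably many Borel measurable invariants, such as measures, dimensions, or rates of decay of the measure of neighbourhoods. Our first result answers Question~\ref{q} in the negative for all descriptions of this kind.

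\begin{theorem}\label{thm-class}
Let $d\ge3$ and let $\sim$ be any of the four equidecomposability relations. There is a compact set $A\subset\RR^d$ of positive measure such that $\{B\in\cK(\RR^d): B\sim A\}$ is not Borel.
\end{theorem}

We can determine the complexity exactly. An equivalence relation $E$ on a Polish space is \emph{Borel reducible} to another one, $E'$, if there is a Borel map $f$ such that $x\,E\,y\iff f(x)\,E'\,f(y)$. An analytic equivalence relation is \emph{complete} if every analytic equivalence relation is Borel reducible to it. Examples are bi-embeddability of countable graphs~\cite{LR} and isomorphism of separable Banach spaces~\cite{FLR}.

\begin{theorem}\label{thm-main}
For $d\ge3$, each of the four equidecomposability relations on $\cK(\RR^d)$ is a complete analytic equivalence relation. Moreover, the reductions can be chosen so that all sets in their range have the same positive measure and cover each other.
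\end{theorem}

It is suggested in~\cite{CG} that Question~\ref{q} should be easier in $\RR^3$ than in the plane, where Laczkovich~\cite{Lac03} found continuum many pairwise non-equidecomposable Jordan domains of equal area. In terms of complexity the plane is no harder, and once null sets are ignored it is strictly easier.

\begin{theorem}\label{thm-plane}
Equidecomposability on $\cK(\RR^2)$ is a complete analytic equivalence relation. Essential equidecomposability on $\cK(\RR^2)$ is Borel.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Orbits of Borel actions of Polish groups are Borel~\cite[15.14]{Kec}. So by Theorem~\ref{thm-class}, none of the four relations admits a Borel classification by real numbers, by countable structures, or by the orbits of any Polish group.

\item We prove that for every analytic ideal $I$ on $\NN$, equality modulo $I$ can be realised as equidecomposability of a continuous family of compact sets. A theorem of Rosendal~\cite{Ros} then gives completeness. The compact sets contain a Cantor family of devices, and each device can cancel the parts indexed by one member of $I$. Algebraic independence ensures that finitely many isometries can operate only finitely many devices. Compactness forces us to include limit devices as well, and the main difficulty is to make those harmless.

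\item Both impossibility arguments end by passing to a tiny part of the set which all unwanted isometries move off the set. This idea comes from~\cite[Lemma 4.1]{CG}. We replace the random sets used there by generic sets in the style of Mycielski~\cite{Myc}. The parity obstruction in Section~\ref{sec-parity} goes back to Laczkovich~\cite{Lac88}, and was used for equidecompositions by Kun~\cite{Kun}. To remove it we use a matching theorem from~\cite{BKS}. Complexity has been used to rule out structure theorems in Borel combinatorics by Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV}. We know of no earlier result on the complexity of equidecomposability of compact sets.

\item We do not treat Borel pieces, the real line, or measurable pieces in the plane.
\end{enumerate}
\end{remark}

\paragraph{Outline} Section~\ref{sec-prelim} contains the upper bounds on complexity and sets up our generic set model. The two constructions are in Section~\ref{sec-hotels} (arbitrary pieces) and Section~\ref{sec-parity} (measurable pieces). They are independent of each other. In Section~\ref{sec-app} we deduce Theorems~\ref{thm-class}, \ref{thm-main} and~\ref{thm-plane}.

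\section{Preliminaries}\label{sec-prelim}

We identify subsets of $\NN=\{0,1,\ldots\}$ with points of $2^\NN$. We write $A\preceq B$ if $A$ is equidecomposable with a subset of $B$. Equivalently, there are a finite set $S\subset\Iso(\RR^d)$ and an injection $f\colon A\to B$ with $f(p)\in Sp$ for all $p$. If $A\preceq B$ and $B\preceq A$ then $A$ and $B$ are equidecomposable, by the Banach--Schr\"oder--Bernstein theorem~\cite[Chapter 3]{TW}. The \emph{entries} of an isometry $p\mapsto Up+b$ are those of $U$ and $b$. The last standard basis vector of $\RR^d$ is denoted by $\be$. Throughout, $\phi=\arccos(3/5)$. Note that $\phi/\pi$ is irrational.

\subsection{Analytic equivalence relations and ideals}

For a finite symmetric set $S\subset\Iso(\RR^d)$, sets $A,B\subset\RR^d$ and a point $p$, consider Hall's condition on the orbit of $p$:
\begin{equation}\label{eq-hall}
|SY\cap B|\ge|Y|\ \text{ for all finite } Y\subset A\cap\langle S\rangle p,\ \text{ and likewise with $A$, $B$ exchanged.}
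\end{equation}
By Hall's theorem for locally finite graphs, $A$ and $B$ are equidecomposable if and only if for some $S$ this holds for all $p$. They are essentially equidecomposable if and only if for some $S$ it holds for almost all $p$.

\begin{lemma}\label{lem-analytic}
The four equidecomposability relations on $\cK(\RR^d)$ are analytic.
\end{lemma}
\begin{proof}
Regard $S$ as a tuple of fixed length. The set of $(S,A,B,p)$ for which \eqref{eq-hall} fails is a countable union of finite Boolean combinations of closed sets, in a $\sigma$-compact metrizable space. Hence it is $\sigma$-compact. It follows that ``\eqref{eq-hall} holds for all $p$'' is a $G_\delta$ condition on $(S,A,B)$, and that ``\eqref{eq-hall} holds for almost all $p$'' is a Borel condition~\cite[17.25]{Kec}. This settles the two relations with arbitrary pieces.

Essential Lebesgue equidecomposability asserts the existence of finitely many isometries and finitely many elements of the measure algebra satisfying Borel conditions, so it is analytic. Finally, two measurable sets are Lebesgue equidecomposable if and only if they are both equidecomposable and essentially Lebesgue equidecomposable. Indeed, one can use the first equidecomposition on a suitable null set invariant under all isometries involved, and the second one elsewhere.
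\end{proof}

An \emph{ideal} is a family $I\subset2^\NN$ which contains all finite sets and is closed under subsets and finite unions. We write $x\,E_I\,y$ if $x\triangle y\in I$.

\begin{theorem}[Rosendal~\cite{Ros}]\label{thm-ros}
There is an analytic ideal $I$ such that $E_I$ is a complete analytic equivalence relation.
\end{theorem}

Our convention about finite sets costs nothing here. A point $n$ with $\{n\}\notin I$ can be replaced by infinitely many copies of itself, with finite sets of copies declared small.

\subsection{Parameter sets}

The following lemma presents an analytic set as a compact set with countably many fibres removed. Its proof is the usual Cantor scheme from Hurewicz's theorem.

\begin{lemma}\label{lem-param}
Let $X$ be a non-empty compact metric space without isolated points. Let $X_0\subset X$ be countable and dense, let $X_1\subset X\setminus X_0$ be a dense $G_\delta$ subset of $X$, and let $\cU\subset\cK(X)$ be a $G_\delta$ set containing all finite sets. For every non-empty analytic $I\subset2^\NN$ there is a compact set $V\subset(X_0\cup X_1)\times2^\NN$, whose projection to $X$ belongs to $\cU$, such that
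$$I=\{x:\ (a,x)\in V\text{ for some }a\in X_1\}.$$
\end{lemma}
\begin{proof}
Write $X_1=\bigcap O_m$ and $\cU=\bigcap\cU_m$ as decreasing intersections of open sets. We choose finite sets $F_0\subset F_1\subset\ldots\subset X_0$ and radii $r_m\to0$. The closed balls $\bar B(q,r_m)$, $q\in F_m$, will be pairwise disjoint, and every compact set which contains $F_m$ and lies in their union $C_m$ will belong to $\cU_m$. Both conditions hold as soon as $r_m$ is small enough.

Start with a singleton $F_0$. To form $F_{m+1}$, add for each $q\in F_m$ one new point $q'\in X_0\cap O_m$ with $\dist(q,q')<r_m$. Take $r_{m+1}$ so small that, in addition, $\bar B(q',r_{m+1})\subset O_m\cap\bar B(q,r_m)$ for all $q$.

The set $C=\bigcap C_m$ is a Cantor set, it belongs to $\cU$, and $F=\bigcup F_m$ is dense in it. A point of $C\setminus F$ lies in a ball around a new point for infinitely many $m$, so it belongs to $X_1$. Thus $C\cap X_1=C\setminus F$, which is homeomorphic to $\NN^\NN$~\cite[7.7]{Kec}. Take a continuous surjection $C\setminus F\to I$, and let $V$ be the closure of its graph in $C\times2^\NN$. By continuity, taking the closure adds no points over $C\setminus F$.
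\end{proof}

\subsection{Generic set model}

Let $\Omega=\bigcup_{j=1}^7[10j,10j+1]$. For $1\le k\le d$ we identify $\RR^k$ with the span of the last $k$ basis vectors of $\RR^d$.

\begin{lemma}\label{lem-generic}
For $l\in\NN$ let $N_l\colon\Omega\to\cK(\RR^d)$ be continuous, and suppose that no $N_l(w)$ contains an isometric copy of a $k$-dimensional ball. Write $N_l(W)=\bigcup_{w\in W}N_l(w)$. There are Cantor sets $\Sigma\subset(0,1/d)^k$ and $W\subset\Omega$, with $W$ meeting all seven intervals of $\Omega$, such that:
\begin{enumerate}[(a)]
\item the elements of $W$, together with the $k$ coordinates of all points of $\Sigma$, form an algebraically independent family over $\QQ$;
\item for all $l$ and all $\ga\in\Iso(\RR^d)$, the set $\{t\in\Sigma:\ga t\in N_l(W)\}$ is nowhere dense in $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $W$ which meet all seven intervals form a non-empty open set. So it suffices to show that the other conditions hold for a comeagre set of pairs $(W,\Sigma)\in\cK(\Omega)\times\cK((0,1/d)^k)$. A generic compact set is a Cantor set. Condition (a) is generic by the Kuratowski--Mycielski theorem~\cite[19.1]{Kec}, applied to the disjoint union of $\Omega$ and the cube, because non-zero polynomials have nowhere dense zero sets.

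For (b), fix $l$, a compact set $G\subset\Iso(\RR^d)$ and an open ball $O\subset\RR^k$. Consider the pairs such that either $\Sigma\cap\bar O=\emptyset$, or
$$\text{for every $\ga\in G$ there is $t\in\Sigma\cap O$ with }\ga t\notin N_l(W).$$
They form an open set, since $G$ is compact. To see that it is dense, we may assume that $W$ is finite and that $\Sigma$ meets $\bar O$. Take a small ball $O'\subset O\cap(0,1/d)^k$ close to a point of $\Sigma$. By Baire's theorem, no isometry maps $O'$ into the finite union $N_l(W)$. By compactness of $G$, some finite subset of $O'$ is not mapped into $N_l(W)$ by any $\ga\in G$. Add this subset to $\Sigma$. Now (b) follows by letting $l$, $G$ and $O$ range over suitable countable families.
\end{proof}

Let $F\subset\RR$ be a finitely generated field and let $\bar F$ be its algebraic closure in $\CC$. We call $t\in\Sigma$ \emph{free over $F$} if its $k$ coordinates are algebraically independent over the field generated by $\bar F$, $W$ and the coordinates of all other points of $\Sigma$.

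\begin{lemma}\label{lem-free}
The set $W\cap\bar F$ is finite, and all but finitely many $t\in\Sigma$ are free over $F$.
\end{lemma}
\begin{proof}
Let $Z$ be the family in Lemma~\ref{lem-generic}(a). Let $Y$ be a maximal set of generators of $F$ which is algebraically independent over $\QQ(Z)$. Then $F$ is algebraic over $\QQ(Y\cup Z_0)$ for some finite $Z_0\subset Z$. Since $Y\cup Z$ is algebraically independent, $Z\setminus Z_0$ is algebraically independent over $\bar F(Z_0)$. Both statements follow.
\end{proof}

\begin{definition}\label{def-labels}
Given $V$ as in Lemma~\ref{lem-param}, a \emph{labelling} is a continuous map $w\mapsto(a_w,x_w)$ from $W$ to $X\times2^\NN$ with the following properties. It maps the Cantor set $W\cap[10,11]$ onto $V$. On each of the other six parts of $W$ it is constant, with $a_w\in X_0$ and $x_w=\NN$. We call $w$ \emph{active} if $a_w\in X_1$, and \emph{inert} if $a_w\in X_0$. Thus $I=\{x_w: w\text{ is active}\}$.
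\end{definition}

It remains to thicken $\Sigma$, which is a null set in $\RR^d$ for $d\ge2$ by Lemma~\ref{lem-generic}(a) and Fubini's theorem. Fix compact sets $\Delta_0\subset\Delta_1\subset\ldots$ of irrational numbers, with conull union in $\RR$, such that $\Delta_0\subset(0,1)$ has positive measure. In each construction these will be used to define compact sets $M_0\subset M_1\subset\ldots$ with conull union in $\RR^d$. A \emph{bead} is a set of positive measure of the form $M_i\cap\bar B(t,r)$, where $t\in\Sigma$. For any $t$ and $r>0$ this set is a bead when $i$ is large.

Fix $t_\infty\in\Sigma$, and partition $\Sigma\setminus\{t_\infty\}$ into non-empty clopen sets $\Sigma_0,\Sigma_1,\ldots$ converging to $t_\infty$.

\begin{lemma}\label{lem-beads}
Given numbers $\eps_n>0$, there are compact sets $K_n$ such that:
\begin{enumerate}[(a)]
\item $K_n$ is the union of $\Sigma_n$ and countably many beads, and lies within distance $\eps_n$ of $\Sigma_n$;
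\item every neighbourhood of every point of $\Sigma_n$ contains one of these beads;
\item $\mu(K_{2n})=\mu(K_{2n+1})$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$ fix a bead $G_n$ with centre in $\Sigma_n$ and radius less than $\eps_n$. Put $m_{2n}=m_{2n+1}=\min(\mu(G_{2n}),\mu(G_{2n+1}))$. Take beads centred along a dense sequence in $\Sigma_n$, with radii less than $\eps_n$ and tending to $0$, and with total measure less than $m_n$. Together with $\Sigma_n$ they form a compact set satisfying (a) and (b). Now add a concentric part of $G_n$, with its radius chosen by continuity so that the measure becomes exactly $m_n$.
\end{proof}

We always take $\eps_n$ smaller than a third of the distance in $\RR^k$ from $\Sigma_n$ to $\Sigma\setminus\Sigma_n$, and smaller than its distance to the boundary of the cube. Then the orthogonal projections of the sets $K_n$ to $\RR^k$ are pairwise disjoint, lie in $(0,1/d)^k$, and miss $t_\infty$. Moreover $K_n\to\{t_\infty\}$.

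\section{``Hilbert hotels'' which collapse in the limit}\label{sec-hotels}

In this section we prove the following theorem.

\begin{theorem}\label{thm-hotels}
Let $d\ge3$ and let $I$ be an analytic ideal. There is a continuous map $x\mapsto A_x$ from $2^\NN$ to $\cK(\RR^d)$, whose values have positive measure and cover each other, such that:
\begin{enumerate}[(a)]
\item if $x\setminus y\in I$ then $A_x\preceq A_y$;
\item if $x\setminus y\notin I$ then there is no null set $N$ with $A_x\setminus N\preceq A_y$;
\item $\mu(A_x)$ is the same for all $x$ which contain exactly one of $2n$, $2n+1$ for every $n$.
\end{enumerate}
\end{theorem}

For every $w$ and every $n\in x_w$ we place, near the point $w\be$, a union of rotated copies of $K_n$. For active $w$ it can absorb one more copy of $K_n$, using isometries which do not depend on $n$. For inert $w$ and large $n$ it consists of finitely many copies, and it absorbs nothing.

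\subsection{The hotels}

Let $R_1(\theta)$ and $R_2(\theta)$ be the rotations of $\RR^d$ by the angle $\theta$ in the coordinate planes $(1,2)$ and $(2,3)$. The rational matrices $R_1(\phi)$ and $R_2(\phi)$ freely generate a free group~\cite{Swi}.

Let $X=(\RR/2\pi\ZZ)^2$ and $X_0=(\phi\ZZ)^2\subset X$. For $a=(a^1,a^2)\in X$, consider the homomorphism $\ZZ^3*\ZZ^3\to SO(d)$ which sends $(m_0,m_1,m_2)$ in the $i$-th factor to $R_i(m_0\phi+m_1a^1+m_2a^2)$. Let $X_1$ be the set of those $a$ for which it is injective. Clearly $X_1\cap X_0=\emptyset$.

The image of a fixed non-trivial word is a real analytic function of $a$. For large $L\in\NN$ it differs from the identity at $a=(L\phi,L^2\phi)$, by freeness. So it equals the identity only on a closed nowhere dense set, and $X_1$ is a dense $G_\delta$ set.

For $n\in\NN$ and $a\in X$ put
\begin{align*}
Z_n&=\{j\phi:|j|\le n\}\subset\RR/2\pi\ZZ, &\de_n(a)&=\max\{\dist(a^1,Z_n),\dist(a^2,Z_n)\},\\
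\Theta_n(a)&=Z_n+[-\de_n(a),\de_n(a)], &P_n(a)&=R_1(\Theta_n(a))\cup R_2(\Theta_n(a)).
\end{align*}
The compact set $P_n(a)\subset SO(d)$ contains the identity and depends continuously on $a$. If $a\in X_0$ then for all large $n$ we have $\de_n(a)=0$, and so $P_n(a)$ is a finite set of rational matrices.

\begin{lemma}\label{lem-ray}
For $a\in X_1$ and $n\in\NN$, the set $\Theta_n(a)$ contains an infinite path of distinct points which starts at $0$ and has steps in $\{\pm\phi,\pm a^1,\pm a^2\}$.
\end{lemma}
\begin{proof}
Let $\de=\de_n(a)$. For $i=1,2$ write $a^i=j_i\phi+\eta_i$ modulo $2\pi$, with $|j_i|\le n$ and $\eta_i\in[-\de,\de]$. Suppose that $s$ and $s\pm\eta_i$ both lie in $[-\de,\de]$. Then they are joined within $\Theta_n(a)$ by one step $\pm a^i$ followed by $|j_i|$ steps of size $\phi$.

Put $s_0=0$. Let $s_{m+1}=s_m+|\eta_1|$ if $s_m\le0$, and $s_{m+1}=s_m-|\eta_2|$ otherwise. All $s_m$ lie in $[-\de,\de]$, so all of them are joined to $0$. They are distinct modulo $2\pi$, because $\phi,a^1,a^2$ generate a copy of $\ZZ^3$. So the component of $0$ is an infinite locally finite graph, and it contains the required path.
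\end{proof}

\subsection{The compact sets}

Apply Lemma~\ref{lem-param} with $\cU=\cK(X)$ to obtain $V$. Put
$$M_i=\{p\in\RR^d:|p|\in\Delta_i\},\qquad N_i(w)=M_i\cup(w\be+M_i).$$
These sets have empty interior, so Lemma~\ref{lem-generic} with $k=d$ gives $W$ and $\Sigma$. Fix a labelling, and sets $K_n\subset(0,1/d)^d$ as in Lemma~\ref{lem-beads}. Define
\begin{align*}
B&=\{t_\infty\}\ \cup\ \bigcup_{w\in W}\big(w\be+SO(d)\,t_\infty\big)\ \cup\ \bigcup_{w\in W}\ \bigcup_{n\in x_w}\big(w\be+P_n(a_w)K_n\big),\\
A_x&=B\cup\bigcup_{n\in x}K_n .
\end{align*}
For each $n$ the set $\{w:n\in x_w\}$ is compact, and $K_n\to\{t_\infty\}$. It follows that $A_x$ is compact and depends continuously on $x$. If $x_w=\NN$ then $A_x\subset B\cup(B-w\be)$. So the sets $A_x$ cover each other and have positive measure. The sets $K_n$ are disjoint from $B$ and from each other, so Theorem~\ref{thm-hotels}(c) follows from Lemma~\ref{lem-beads}(c).

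\begin{proof}[Proof of Theorem~\ref{thm-hotels}(a)]
Choose an active $w$ with $x_w=x\setminus y$. Put $a=a_w$ and $K=\bigcup_{n\in x_w}K_n$. It suffices to show that $K\cup B\preceq B$.

Let $\Gamma_i$ be the image of the $i$-th factor $\ZZ^3$, so that $\Gamma=\langle\Gamma_1,\Gamma_2\rangle$ is the free product $\Gamma_1*\Gamma_2$. Points of $K$ have non-zero second coordinate, so their stabilisers in $\Gamma_1$ and in $\Gamma_2$ are trivial. Form a bipartite multigraph whose vertices are the $\Gamma_1$-orbits and the $\Gamma_2$-orbits, with one edge joining $\Gamma_1p$ to $\Gamma_2p$ for each $p\in K$.

\begin{claim}
Every connected component of this multigraph has at most one cycle.
\end{claim}
\begin{proof}[Proof of Claim]
A non-trivial reduced loop based at the midpoint of an edge $p$ visits edges $p=p_0,p_1,\ldots,p_m=p$. We have $p_{j+1}=\ga_jp_j$ for unique non-trivial elements $\ga_j$, which lie alternately in $\Gamma_1$ and $\Gamma_2$. The product $\ga_{m-1}\cdots\ga_0$ is a non-trivial element of $\Gamma$ fixing $p$. This embeds the fundamental group of the component into the stabiliser of $p$. That stabiliser is a subgroup of $SO(3)$ fixing a non-zero vector, so it is abelian. A free group which is abelian has rank at most one.
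\end{proof}

By the claim, we can assign to every edge one of its endpoints so that no vertex is used twice. To do so, orient the cycle of each component cyclically, and orient the remaining edges away from it, or away from a root if there is no cycle. This gives a partition $K=K^1\sqcup K^2$ such that distinct points of $K^i$ lie in distinct $\Gamma_i$-orbits.

For $p\in K^i\cap K_n$, let $(\theta_j)$ be the path in $\Theta_n(a)$ given by Lemma~\ref{lem-ray}. The points $w\be+R_i(\theta_j)p$ form a ray of distinct points of $B$, starting at $w\be+p$. For fixed $i$ these rays are pairwise disjoint, and each step is made by one of six fixed rotations about $w\be$. Send each $p\in K^i$ to the start of its ray, move each point of each ray one step forward, and fix the rest of $B$. This shows that $K^i\cup B\preceq B$. Hence $K^1\cup K^2\cup B\preceq K^2\cup B\preceq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hotels}(b)]
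Suppose that $N$ is null, $S\subset\Iso(\RR^d)$ is finite, and $f\colon A_x\setminus N\to A_y$ is an injection with $f(p)\in Sp$ for all $p$. Let $F$ be the field generated by the entries of the elements of $S$. The set $W_0=W\cap F$ is finite by Lemma~\ref{lem-free}.

The union of the sets $x_w$ over all active $w\in W_0$ belongs to $I$. Since $x\setminus y\notin I$, infinitely many $n\in x\setminus y$ lie outside this union. Fix one which is so large that $\de_n(a_w)=0$ for all inert $w\in W_0$. Then
$$\cF=\{p\mapsto w\be+\rho p\ :\ w\in W_0,\ n\in x_w,\ \rho\in P_n(a_w)\}$$
is a finite set of isometries with entries in $F$, and $\Id\notin\cF$. Put $\cF^+=\cF\cup\{\Id\}$. Note that $\ga K_n\subset A_x$ for all $\ga\in\cF^+$.

\begin{claim}
If $\ga\notin\cF$ is an isometry with entries in $F$, then $\{t\in\Sigma_n:\ga t\in A_y\}$ is meagre in $\Sigma_n$.
\end{claim}
\begin{proof}[Proof of Claim]
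Every copy of a bead occurring in the definition of $A_y$ lies in some $N_i(W)$. By Lemmas~\ref{lem-generic}(b) and~\ref{lem-free}, we may therefore assume that $t$ is free over $F$ and that $\ga t$ lies in no such copy. If $\ga t\in A_y$, two cases remain.

In the first case $\ga t=t'$, where $t'=t_\infty$ or $t'\in\Sigma_m$ for some $m\in y$. As $n\notin y$, we have $t'\ne t$. This contradicts freeness.

In the second case $\ga t=w\be+\rho t'$ with $w\in W$, $t'\in\Sigma$ and $\rho\in SO(d)$. Here either $t'=t_\infty$, or $t'\in\Sigma_m$ with $m\in x_w$ and $\rho\in P_m(a_w)$. Write $\ga t=Ut+b$. Then
$$|t|^2+2\langle Ut,\,b-w\be\rangle+|b-w\be|^2=|t'|^2 .$$
If $t'\neq t$, this is a non-trivial polynomial equation for $t$, contrary to freeness. So $t'=t$ and $m=n$, and freeness now gives $b=w\be$. Hence $w\in W_0$, and the isometry $p\mapsto w\be+\rho p$ belongs to $\cF$. It agrees with $\ga$ at the free point $t$, and both have entries in $F$. So it equals $\ga$, which is a contradiction.
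\end{proof}

By the claim and Baire's theorem, there is $t\in\Sigma_n$, free over $F$, such that $\ga t\notin A_y$ for all $\ga\in S\cF^+\setminus\cF$. By freeness, the points $\ga t$ for $\ga\in\cF^+$ are distinct. As $A_y$ is closed, both properties hold for all points $q$ in a neighbourhood of $t$. This neighbourhood contains a bead of $K_n$, which has positive measure. So we can choose such a point $q\in K_n$ with $\cF^+q\cap N=\emptyset$. Then $f$ maps the $|\cF|+1$ points of $\cF^+q$ injectively into the set $\cF q$, which has $|\cF|$ points. This contradiction finishes the proof.
\end{proof}

\section{A parity obstruction which survives in the limit}\label{sec-parity}

Hilbert hotels are of no use when the pieces have to be measurable. In this section we use a different mechanism.

\begin{theorem}\label{thm-parity}
Let $d\ge3$ and let $I$ be an analytic ideal. There is a continuous map $x\mapsto A_x$ from $2^\NN$ to $\cK(\RR^d)$, whose values have the same positive measure and cover each other, such that:
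\begin{enumerate}[(a)]
\item if $x\triangle y\in I$ then $A_x$ and $A_y$ are Lebesgue equidecomposable;
\item if $x\triangle y\notin I$ then $A_x$ and $A_y$ are not essentially Lebesgue equidecomposable.
\end{enumerate}
\end{theorem}

The sets $K_n$ will now be solids of revolution, and the $n$-th digit of $x$ will select one of two sectors of $K_n$. Each $w$ provides ``wires'' along which a sector can be carried to a mirror, reflected, and carried back. The mirrors of inert parameters lie in one two-ended group, which cannot exchange the two sectors measurably. One active mirror makes the exchange possible.

\subsection{Two arcs on a circle}

For $b\in\RR$ let $r_b$ be the reflection of $\CC$ in the line $\ei{b}\RR$. It acts on angles by $\theta\mapsto2b-\theta$. Let $D$ be the group generated by $r_0$, $r_\phi$ and $r_{\pi/2}$. Put
$$X=[\pi/4,3\pi/4],\qquad X_0=X\cap\big(\phi\ZZ+\tfrac\pi2\ZZ\big),\qquad X_1=X\setminus(\phi\QQ+\pi\QQ).$$
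Then $\phi,\pi/2\in X_0$. The group $D$ contains $-1$, and it contains $r_a$ for every $a\in X_0$.

Let $J_0=[0,\phi]$ and $J_1=[\pi/2,\pi/2+\phi]$. Both lie in $[0,\pi)$. In the next lemma we regard them as subsets of $\TT=\RR/\pi\ZZ$.

\begin{lemma}\label{lem-circle}
Let $c=\one_{J_0}-\one_{J_1}$.
\begin{enumerate}[(a)]
\item The function $c$ is not almost everywhere equal to a finite sum of functions $f-f\circ h$, with $h\in D$ and $f\colon\TT\to\ZZ$ measurable.
\item Let $a\in X_1$, and let $g_1,\ldots,g_4$ be $r_0$, $r_\phi$ and the rotations by $\pm2a$. There are Lebesgue measurable sets $U_1,\ldots,U_4\subset\TT$ such that $c=\sum_{j=1}^4(\one_{U_j}-\one_{g_jU_j})$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be $1$ on $(0,\pi/2)$, $-1$ on $(\pi/2,\pi)$, and $0$ at $0$ and $\pi/2$. Let $\sigma'(\theta)=\sigma(\theta-\phi)$. Then $\sigma\circ r_0=-\sigma$ and $\sigma'\circ r_\phi=-\sigma'$. Moreover $c=(\sigma-\sigma')/2$, except at the four endpoints of the arcs, where the two sides differ by $\pm1/2$.

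(a) On $\TT$ the group $D$ acts through the group generated by $r_0$ and $r_\phi$. By telescoping, a representation as in (a) would give $c=(f-f\circ r_0)+(f'-f'\circ r_\phi)$ a.e., with $f,f'$ integer-valued and measurable. The function
$$\psi=\sigma-2(f-f\circ r_0)=\sigma'+2(f'-f'\circ r_\phi)$$
then takes odd values a.e., and it changes sign under both $r_0$ and $r_\phi$. So it is invariant under the irrational rotation by $2\phi$, and hence a.e.\ constant. A constant which changes sign is $0$, and $0$ is not odd.

(b) Consider the graph on $\TT$ with edges from $\theta$ to $r_0\theta$, to $r_\phi\theta$ and to $\theta+2a$, where loops are discarded. We need a measurable flow on it with values in $\{0,\pm1\}$ and net outflow $c$. Then we can let $U_j$ be the set of those $\theta$ which send one unit to $g_j\theta$.

First we find such a flow without regard to measurability. Send $\sigma(\theta)/2$ from $\theta$ to $r_0\theta$, and $-\sigma'(\theta)/2$ from $\theta$ to $r_\phi\theta$. The net outflow is $(\sigma-\sigma')/2$. Correct it at each of the four endpoints $\theta$ by sending $\pm1/2$ along the ray $\theta,\theta+2a,\theta+4a,\ldots$; these rays are disjoint. We obtain a real flow bounded by $1$, with integer net outflow $c$. The integral flow theorem, which passes to locally finite graphs by compactness, gives an integer flow with the same bound and the same net outflow. We use this flow on an invariant null set. It remains to find a measurable flow almost everywhere.

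Outside a countable set, every component of our graph is a $4$-regular Cayley graph of $\ZZ^2\rtimes\ZZ/2\ZZ$. So the graph is one-ended, and it is hyperfinite by~\cite{OW}. Bowen, Kun and Sabok proved that every regular one-ended hyperfinite bipartite graphing has a measurable perfect matching almost everywhere~\cite[Corollary 1.2]{BKS}. Apply this to the $4$-regular bipartite graphing in which each edge of our graph is joined to two copies of each of its endpoints. We obtain a measurable orientation of our graph in which almost every vertex has two incoming and two outgoing edges.

Let $\psi_0(\theta)$ be $1$ if the edge to $r_0\theta$ points away from $\theta$, and $-1$ otherwise. Define $\psi_1$ in the same way for $r_\phi$. Let $\chi(\theta)$ be $1$ if the edge to $\theta+2a$ points away from $\theta$, and $0$ otherwise. Then, almost everywhere,
$$\psi_0(\theta)+\psi_1(\theta)+2\big(\chi(\theta)-\chi(\theta-2a)\big)=0 .$$
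From $\theta$ send $(\sigma-\psi_0)(\theta)/2$ to $r_0\theta$, send $-(\sigma'+\psi_1)(\theta)/2$ to $r_\phi\theta$, and send $-\chi(\theta)$ to $\theta+2a$. This flow is measurable and takes values in $\{0,\pm1\}$. By the last display, its net outflow is $c$ almost everywhere.
\end{proof}

\subsection{The wires}

Our wires will be long, and their limit must not contain line segments. We arrange this by a standard multiscale argument from percolation theory.

\begin{lemma}\label{lem-perc}
Let $1,\alpha,\beta$ be rationally independent. There are distinct points $u_0=0,u_1,u_2,\ldots$ in $[0,1)\cap(\ZZ+\ZZ\alpha+\ZZ\beta)$ which form a nowhere dense set, and whose consecutive differences take only finitely many values.
\end{lemma}
\begin{proof}
Let $\iota\colon\ZZ^2\to[0,1)$ send $(m_1,m_2)$ to the fractional part of $m_1\alpha+m_2\beta$. Take a dense sequence $q_1,q_2,\ldots$ in $(0,1)$ outside the range of $\iota$. Choose open intervals $G_l\ni q_l$ so short that the points of $O_l=\iota^{-1}(G_l)$ are at $\ell^\infty$-distance more than $10^l$ from each other and from the origin.

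Call a subset of $\ZZ^2$ $*$-connected if it is connected by steps of $\ell^\infty$-length $1$. By induction on $l$, a $*$-connected subset of $O_1\cup\ldots\cup O_l$ has diameter at most $2^{l+1}-2$. Indeed, by the inductive bound it contains at most one point of $O_l$, and deleting this point leaves components which are adjacent to it and have diameter at most $2^l-2$.

Suppose that the origin lies in a finite component of $\ZZ^2\setminus\bigcup O_l$. By planar duality it is then surrounded by a $*$-connected circuit in $\bigcup O_l$. Let $l$ be least such that the circuit lies in $O_1\cup\ldots\cup O_l$. The circuit contains a point of $O_l$ and surrounds the origin, so its diameter exceeds $10^l$. This is a contradiction. Hence some infinite simple path from the origin avoids all $O_l$. Its image under $\iota$ avoids all $G_l$, and is the required sequence.
\end{proof}

Fix such a sequence $(u_i)$ in $\Lambda_1=\ZZ+\ZZ\sqrt2+\ZZ\sqrt3$, and such a sequence $(v_j)$ in $\Lambda_2=\ZZ+\ZZ\sqrt5+\ZZ\sqrt7$. For $a\in X$ and $w\in\Omega$ let
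$$L_n(a,w)=\{u_i+wv_j\ei{a}:\max(i,j)=n\}\subset\CC .$$
This is a path of $2n+1$ distinct points, from the point $u_n$ on the mirror of $r_0$ to the point $wv_n\ei{a}$ on the mirror of $r_a$. Its steps belong to a finite set which does not depend on $n$. For fixed $a$ and $w$ the paths are pairwise disjoint. Let $L_\infty(a,w)$ be the closure of their union. It is an affine image of a product of two nowhere dense compact subsets of $\RR$, so it contains no segment.

\begin{lemma}\label{lem-rigid}
Let $a,a'\in X_0$ and $w,w'\in\Omega$. Suppose that either $w,w'$ are algebraically independent, or $w=w'$ is transcendental and $a=a'$. If an isometry $g$ of $\CC$ satisfies $g(L_n(a,w))\cap L_n(a',w')\ne\emptyset$ for infinitely many $n$, then its linear part $h$ belongs to $D$.
\end{lemma}
\begin{proof}
Subtracting one of the points involved from the others, we find infinitely many non-zero vectors $\lambda+w\nu\ei{a}$ which $h$ maps to vectors $\lambda'+w'\nu'\ei{a'}$. Here $\lambda,\lambda'\in\Lambda_1$, $\nu,\nu'\in\Lambda_2$ and $|\lambda|<1$. Comparing lengths gives
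$$\lambda^2+2w\lambda\nu\cos a+w^2\nu^2=\lambda'^2+2w'\lambda'\nu'\cos a'+w'^2\nu'^2 ,$$
where all the numbers other than $w$ and $w'$ are algebraic.

If $w$ and $w'$ are independent then $\nu=\nu'=0$. So $h$ preserves $\RR$, and $h\in\{\pm1,\pm r_0\}\subset D$.

Now let $w=w'$. Then $\lambda'=\pm\lambda$, $\nu'=\pm\nu$ and $\lambda\nu\cos a=\lambda'\nu'\cos a$. If $\lambda\nu=0$ for one of our vectors, then $h$ preserves $\RR$ or $\ei{a}\RR$, and so $h\in\{\pm1,\pm r_0,\pm r_a\}\subset D$. Otherwise the two signs always agree, unless $a=\pi/2$. In both cases $h$ agrees on each of our vectors with one of $\pm1,\pm r_0$. So it agrees with one fixed element of $D$ on infinitely many of them.

It remains to see that these vectors are not all parallel. Two of them, given by $(\lambda,\nu)$ and $(\lambda_1,\nu_1)$, are parallel when $\lambda\nu_1=\lambda_1\nu$. Multiplication $\Lambda_1\otimes\Lambda_2\to\RR$ is injective, so this forces $(\lambda,\nu)=q(\lambda_1,\nu_1)$ with $q\in\QQ$. Only finitely many $q\in\QQ$ satisfy $q\lambda_1\in\Lambda_1$ and $|q\lambda_1|<1$.
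\end{proof}

\subsection{The compact sets}

Write $\RR^d=\CC\times\RR^k$ with $k=d-2$, and call the second component of a point its \emph{height}. Linear isometries of $\CC$ act on $\RR^d$ through the first component. Put
$$M_i=\{(\zeta,s):|\zeta|\in\Delta_i,\ s\in\Delta_i^k\}.$$
This set contains no segment, since $|\zeta|$ and $s$ would both be constant along it. By Baire's theorem, a finite union of closed sets without segments has no segments. Hence none of the countably many compact sets
\begin{equation}\label{eq-N}
L_\infty(a,w)\times\{0\},\qquad\big(L_n(a,w)\times\{0,w\be\}\big)+M_i\quad(n,i\in\NN)
\end{equation}
contains a segment. Enumerate them as $N_l(a,w)$, $l\in\NN$. They depend continuously on $(a,w)$.

Let $\cU$ consist of those $C\in\cK(X)$ such that $\bigcup_{a\in C}N_l(a,w)$ contains no segment, for all $l$ and all $w\in\Omega$. It contains all finite sets. It is a $G_\delta$ set, because for fixed $l$ and $m$ the condition ``for some $w\in\Omega$ there is a segment of length $1/m$'' is closed. Apply Lemma~\ref{lem-param} to obtain $V$, with projection $C\in\cU$. Then apply Lemma~\ref{lem-generic} to the maps
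$$N_l(w)=\bigcup_{a\in C\cup\{\phi,\pi/2\}}N_l(a,w)$$
to obtain $W$ and $\Sigma\subset\RR^k$. Fix a labelling with $a_w=\pi/2$ on $[20,21]$, and $a_w=\phi$ on the last five intervals of $\Omega$.

Choose $K_n$ as in Lemma~\ref{lem-beads}. We take $\eps_n$ smaller than half the distance between any two distinct points of $L_n(a,w)$, for all $(a,w)$ in the compact set $X\times\Omega$. All beads are invariant under $O(2)$ and disjoint from the axis $\RR^k$. For $T\subset\RR^d$ and $Y\subset\RR/2\pi\ZZ$ write
$$T[Y]=\{(\zeta,s)\in T:\zeta\ne0,\ \arg\zeta\in Y\}.$$

The \emph{sites of level $n$} are the point $o_n=(u_n,0)$, and the points $(\xi,w\be)$ with $w\in W$, $n\in x_w$ and $\xi\in L_n(a_w,w)$. Define
\begin{align*}
B={}&\bigcup_{w\in W}\big(L_\infty(a_w,w)\times\{t_\infty,\,t_\infty+w\be\}\big)\ \cup\ \bigcup_{n\in\NN}(o_n+\Sigma_n)\\
&\cup\ \bigcup_{w\in W}\ \bigcup_{n\in x_w}\big((L_n(a_w,w)\times\{w\be\})+K_n\big),\\
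A_x={}&B\cup\bigcup_{n\in\NN}\big(o_n+K_n[J_{x(n)}]\big).
\end{align*}
The part of $A_x$ belonging to each level $n$ is compact, and as $n\to\infty$ these parts approach the first union in $B$, which is compact as well. So $A_x$ is compact, and it depends continuously on $x$. The sets $o_n+K_n[\RR/2\pi\ZZ]$ are disjoint from $B$ and from each other. As $J_0$ and $J_1$ have equal length, $\mu(A_x)$ does not depend on $x$. If $x_w=\NN$ then $A_x\subset B\cup(B-w\be)$. So the sets $A_x$ cover each other and have positive measure.

\begin{proof}[Proof of Theorem~\ref{thm-parity}(a)]
Fix $z\in I$. For a measurable set $Y\subset\RR/2\pi\ZZ$ put $E(Y)=\bigcup_{n\in z}(o_n+K_n[Y])$. We will show that $B\cup E(J_0)$ and $B\cup E(J_1)$ are Lebesgue equidecomposable. Applying this first to $z=x\setminus y$ and then to $z=y\setminus x$ proves the statement.

Write $[A]$ for the Lebesgue equidecomposability class of a bounded measurable set $A$. These classes form a commutative monoid under disjoint union of translates. Choose $w_j\in W\cap[10j,10j+1]$ for $j=1,\ldots,7$, such that $w_1$ is active and $x_{w_1}=z$. The sets
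$$H_j=\bigcup_{n\in z}\big((L_n(a_{w_j},w_j)\times\{w_j\be\})+K_n\big)$$
are pairwise disjoint subsets of $B$. Each of them is a disjoint union of the indicated translates of the sets $K_n$.

\begin{claim}
For $w=w_j$ and $b=a_w$ we have $[H_j]+[E(Y)]=[H_j]+[E(r_bY)]$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\xi_0=u_n,\xi_1,\ldots,\xi_{2n}$ be the path $L_n(b,w)$. For all $n\in z$ simultaneously, move each copy of $K_n[Y]$ one step along the sequence of positions
$$o_n,\quad(\xi_0,w\be),\quad(\xi_1,w\be),\quad\ldots,\quad(\xi_{2n},w\be),\quad(\xi_{2n},0).$$
This uses finitely many translations. It shows that $[H_j]+[E(Y)]=[H_j]+[E'(Y)]$, where $E'(Y)=\bigcup_{n\in z}((wv_n\ei{b},0)+K_n[Y])$. All the points $wv_n\ei{b}$ lie on the mirror of $r_b$, so $r_bE'(Y)=E'(r_bY)$. Now apply the first step backwards, with $r_bY$ in place of $Y$.
\end{proof}

Also $r_0E(Y)=E(r_0Y)$. Put $\eta=[H_1]+[H_2]+[H_3]$ and $a=a_{w_1}$. It follows that $\eta+[E(Y)]=\eta+[E(gY)]$ for every $g$ in the group generated by $r_0$, $r_a$, $r_{\pi/2}$ and $r_\phi$. This group contains the rotations by $\pi$ and by $2a$.

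For measurable $U\subset\TT$ let $\tau(U)=[E(\tilde U)]$, where $\tilde U$ is the lift of $U$ to $[0,\pi)$. The map $\tau$ is finitely additive. The lift of $gU$ is obtained from $g\tilde U$ by rotating a part of it by $\pi$. So $\eta+\tau(U)=\eta+\tau(gU)$ for all $g$ as above.

Take $U_j$ and $g_j$ from Lemma~\ref{lem-circle}(b). Splitting $\TT$ into the atoms of the finite algebra generated by the sets involved, we get $\tau(J_0)+\sum_j\tau(g_jU_j)=\tau(J_1)+\sum_j\tau(U_j)$. Hence
$$\eta+\tau(J_0)+\sum_j\tau(U_j)=\eta+\tau(J_1)+\sum_j\tau(U_j).$$
Adding $\sum_j\tau(\TT\setminus U_j)$ gives $\eta+4\tau(\TT)+\tau(J_0)=\eta+4\tau(\TT)+\tau(J_1)$. Each of $H_4,\ldots,H_7$ contains a translate of $E([0,\pi))$. So $[B]$ is the sum of $\eta+4\tau(\TT)$ and another class, and therefore $[B]+\tau(J_0)=[B]+\tau(J_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-parity}(b)]
Suppose that $f$ is an essential Lebesgue equidecomposition from $A_x$ to $A_y$, using a finite symmetric set $S$ of isometries. Let $F$ be the field generated by their entries. The set $W_0=W\cap\bar F$ is finite. Fix also one inert $w_*\in W$.

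As $x\triangle y\notin I$, infinitely many $n\in x\triangle y$ belong to none of the sets $x_w$ with $w\in W_0$ active. By Lemma~\ref{lem-rigid}, we can fix such an $n$ with the following property.
\begin{itemize}
\item[$(*)$] Let $\ga\in S$ have the form $(\zeta,s)\mapsto(g\zeta,s+b)$, and let $w,w'\in W_0\cup\{w_*\}$ be inert. If $g(L_n(a_w,w))$ meets $L_n(a_{w'},w')$, then the linear part of $g$ belongs to $D$.
\end{itemize}
Let $\cY$ consist of $o_n$ and all the sites $(\xi,w\be)$ of level $n$ with $w\in W_0$. This is a finite set. All $w$ which occur in it are inert, so its points have coordinates in $\bar F$. Note that $u_n\in L_n(a_{w_*},w_*)$, so $(*)$ applies to $o_n$ as well.

\begin{claim}
Let $p\in\cY$ and $\ga\in S$. At least one of the following holds:
\begin{enumerate}[(i)]
\item the set $\{t\in\Sigma_n:\ga(p+t)\in A_x\cup A_y\}$ is meagre in $\Sigma_n$;
\item there are $p'\in\cY$ and $h\in D$ such that $\ga(p+q)=p'+hq$ for all $q\in\RR^d$.
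\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that (i) fails. Every translate of a bead occurring in $A_x\cup A_y$ lies in some $N_l(W)$. So by Lemmas~\ref{lem-generic}(b) and~\ref{lem-free}, there is a non-meagre set of points $t\in\Sigma_n$, free over $F$, such that
\begin{equation}\label{eq-hit}
\ga(p+t)=(\xi',\,t'+w'\be),\qquad\xi'\in\bigcup_{w\in W}L_\infty(a_w,w),\quad t'\in\Sigma,\quad w'\in W\cup\{0\}.
\end{equation}
Here either $t'=t_\infty$, or $t'\in\Sigma_m$ and $(\xi',w'\be)$ is a site of level $m$.

For $t\in\RR^k$, the height of $\ga(p+t)$ has the form $\kappa t+s_0$, where the $k\times k$ matrix $\kappa$ and the vector $s_0$ have entries in $\bar F$. If $\kappa=0$, then the isometry $q\mapsto\ga(p+q)-(0,s_0)$ maps a non-meagre subset of $\Sigma_n$ into $\bigcup_wL_\infty(a_w,w)\times\{0\}$. This contradicts Lemma~\ref{lem-generic}(b), in view of~\eqref{eq-N}. So $\kappa\neq0$.

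Take one free $t$ satisfying~\eqref{eq-hit}. Then $\kappa t+s_0=t'+w'\be$. By freeness we get first $t'=t$, and then $\kappa=\Id$ and $s_0=w'\be$. Thus $w'\in W_0\cup\{0\}$, and $p'=(\xi',w'\be)$ belongs to $\cY$. The linear part of $\ga$ is orthogonal and $\kappa=\Id$, so it fixes $\RR^k$ pointwise and preserves $\CC$. Hence $\ga$ has the form considered in $(*)$, and $\ga(p)=p'$. Now $(*)$ gives (ii).
\end{proof}

By Baire's theorem there is $t\in\Sigma_n$ such that $\ga(p+t)\notin A_x\cup A_y$ for all pairs $(p,\ga)$ satisfying (i). Choose a bead $T$ of $K_n$ so close to $t$ that $\ga(p+T)$ misses $A_x\cup A_y$ for all these pairs, and that the sets $p+T$, $p\in\cY$, are pairwise disjoint. For every other pair, (ii) gives $\ga(p+T)=p'+T$. Put $Z=\cY+T$. Since $S$ is symmetric, $f$ maps $A_x\cap Z$ onto $A_y\cap Z$, up to null sets.

For $p\in\cY\setminus\{o_n\}$ we have $p+T\subset B$. On the other hand $A_x\cap(o_n+T)=o_n+T[J_{x(n)}]$, and similarly for $y$. Up to null sets, partition $A_x\cap Z$ into finitely many measurable sets $p_j+T_j$, with $p_j\in\cY$ and $T_j\subset T$, on each of which $f$ agrees with one element of $S$. By (ii), their images have the form $p_j'+h_jT_j$ with $h_j\in D$. Summing over the sites, we find that almost everywhere on $T$
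$$|\cY|-1+\one_{T[J_{x(n)}]}=\sum_j\one_{T_j},\qquad|\cY|-1+\one_{T[J_{y(n)}]}=\sum_j\one_{h_jT_j}.$$
Subtract these identities. By Fubini's theorem we may restrict the result to one circle about the axis which is contained in $T$. Then add the values at $\theta$ and $\theta+\pi$. As $x(n)\ne y(n)$, this writes $\pm(\one_{J_0}-\one_{J_1})$ on $\TT$ in the form excluded by Lemma~\ref{lem-circle}(a). This contradiction finishes the proof.
\end{proof}

\section{Applications to the classification of compact sets}\label{sec-app}

Let $I$ be the ideal from Theorem~\ref{thm-ros}. It is not Borel, since otherwise $E_I$, and with it every analytic equivalence relation, would be Borel.

\begin{proof}[Proof of Theorems~\ref{thm-class} and~\ref{thm-main}]
The four relations are analytic by Lemma~\ref{lem-analytic}. Theorem~\ref{thm-parity} gives a continuous reduction of $E_I$ to each of the two relations with measurable pieces.

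For the other two, apply Theorem~\ref{thm-hotels} to the analytic ideal $I'=\{z:\{\lfloor m/2\rfloor:m\in z\}\in I\}$, and put $x'=\{2n+x(n):n\in\NN\}$. Each of the conditions $x'\setminus y'\in I'$ and $y'\setminus x'\in I'$ is equivalent to $x\triangle y\in I$. If they hold, then $A_{x'}$ and $A_{y'}$ are equidecomposable by the Banach--Schr\"oder--Bernstein theorem. If they fail, then $A_{x'}$ and $A_{y'}$ are not essentially equidecomposable, because an essential equidecomposition would give $A_{x'}\setminus N\preceq A_{y'}$ for some null set $N$. So $x\mapsto A_{x'}$ is a continuous reduction of $E_I$ to both relations.

In all cases the sets in the range have the same positive measure and cover each other. This proves Theorem~\ref{thm-main}. Finally, let $A$ be the image of $\emptyset$ under one of these reductions. The preimage of the class of $A$ is $I$, so this class is not Borel.
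\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
For the first statement, repeat Section~\ref{sec-hotels} with $d=2$ and the following changes. Let $X_1$ consist of those $a$ for which $\phi,a^1,a^2$ generate a copy of $\ZZ^3$. Let $P_n(a)=R_1(\Theta_n(a))$ and $K_n=\Sigma_n$. To keep the measure positive, add to $B$ the set $w\be+M_0\subset N_0(W)$ for one $w\in W$.

Distinct points of $\Sigma$ have distinct norms, so the rays in the proof of Theorem~\ref{thm-hotels}(a) are automatically disjoint. That proof therefore works with $K^1=K$. The proof of (b) works for $N=\emptyset$, with $q=t$. So $A_x\preceq A_y$ if and only if $x\setminus y\in I$. Together with Lemma~\ref{lem-analytic}, this gives the first statement.

For the second, we show that $A,B\in\cK(\RR^2)$ are essentially equidecomposable if and only if there is a finite symmetric set $S\subset\Iso(\RR^2)$ such that
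\begin{equation}\label{eq-mhall}
\mu(SU\cap B)\ge\mu(U)\ \text{ for all measurable }U\subset A,\ \text{ and likewise with $A$, $B$ exchanged.}
\end{equation}
Necessity follows from Banach's theorem~\cite{Ban,TW} that Lebesgue measure extends to a finitely additive isometry-invariant measure on all bounded subsets of the plane.

For sufficiency, suppose that \eqref{eq-hall} fails on a set of positive measure, say for finite subsets of $A$. There are only countably many finite configurations in $\langle S\rangle$. So we can find a finite set $G\subset\langle S\rangle$, a set $G'\subset SG$ with $|G'|<|G|$, and a measurable set $P$ of positive measure, such that $Gp\subset A$ and $SGp\cap B\subset G'p$ for all $p\in P$. Distinct isometries agree only on a null set. So after shrinking $P$ we may assume that the sets $\ga P$, $\ga\in G$, are disjoint. Then $U=GP$ violates~\eqref{eq-mhall}.

It is enough to test~\eqref{eq-mhall} on intersections of $A$ and $B$ with finite unions of rational rectangles. So, for tuples $S$ of fixed length, it is a Borel condition on $(S,A,B)$, and it is closed in $S$ for fixed $A$ and $B$. As $\Iso(\RR^2)$ is $\sigma$-compact, the projection to $(A,B)$ is Borel by the Arsenin--Kunugui theorem~\cite[18.18]{Kec}.
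\end{proof}

\begin{remark}
The last proof explains why two constructions were needed. In every dimension, the existence of $S$ satisfying~\eqref{eq-mhall} is a Borel condition. It follows from essential Lebesgue equidecomposability, and it implies essential equidecomposability. So a single Borel map cannot reduce a non-Borel equivalence relation to both of these relations.
\end{remark}

\end{document}
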